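\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[subsection]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{Subspaces of popular sums at density one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A \subset \F_2^n$ have density at least $1/2-\epsilon$, and call an element of $A+A$ popular if it has more than $\delta 2^n$ representations. We prove two asymptotically sharp results. First, the popular sums contain a subspace of co-dimension $1$ provided that $\sqrt{2\pi n}\,\epsilon+2n\delta\leq 1-Cn^{-1/2}\log n$, and this boundary is correct at every point. Secondly, they always contain a subspace of co-dimension $O(1+(\delta+\epsilon^2)n)$, and if $\delta=o(1)$ and $\epsilon^2+1/n=o(\delta)$ then the least co-dimension that can be guaranteed is $(2+o(1))\delta n$.
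\end{abstract}

\maketitle

\section{Introduction}

Bourgain \cite{Bou} showed that the sumset of a dense set of integers contains a long arithmetic progression. Green \cite{Gre} proposed the model problem of finding a large subspace in $A+A$ when $A$ is a dense subset of $G:=\F_2^n$; a recent account is in \cite{JK}. We write $\P_G$ for the uniform probability measure on $G$ and call $\P_G(A)$ the density of $A$. Above density $1/2$ the sumset is all of $G$, and Sanders studied what happens just below.

\begin{theorem}[Sanders \cite{San}]\label{thm.sanders}
Let $A \subset G$ have density greater than $1/2-\epsilon$, where $0<\epsilon\leq 1/2$. Then there is a subspace inside $A+A$ of co-dimension $O(n/\log \epsilon^{-1})$, and if $\epsilon \leq 2^{-9}n^{-1/2}$ there is one of co-dimension $1$.
\end{theorem}

In this note we strengthen both halves of this theorem by finding subspaces all of whose elements have many representations. Put
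\begin{equation*}
r_A(x):=\P_G(A \cap (x+A)) \quad\text{and}\quad D_\delta(A):=\{x \in G: r_A(x)>\delta\},
\end{equation*}
so that $D_0(A)=A+A$. The structure of these sets of popular sums was studied by Wolf \cite{Wol} and by Sanders \cite{SanPop}. It turns out that near density $1/2$ the problem of finding subspaces in them can be solved, with the right constants, for a wide range of parameters. Throughout, $n \geq 2$, logarithms are natural, $C$ and $c$ are positive absolute constants, and
\begin{equation*}
\epsilon \geq 0,\qquad \delta \geq 0,\qquad \epsilon+\delta<1/2.
\end{equation*}
The last condition ensures that $0_G \in D_\delta(A)$ whenever $\P_G(A)\geq 1/2-\epsilon$.

We begin with co-dimension $1$.

\begin{theorem}\label{thm.hyperplane}
Let $A \subset G$ have density at least $1/2-\epsilon$, and suppose that
\begin{equation*}
\sqrt{2\pi n}\,\epsilon+2n\delta \leq 1-\frac{C\log n}{\sqrt{n}}.
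\end{equation*}
Then $D_\delta(A)$ contains a subspace of co-dimension $1$.
\end{theorem}

For example, under the hypothesis $\epsilon \leq 2^{-9}n^{-1/2}$ of Theorem \ref{thm.sanders}, and for large $n$, every element of some hyperplane has at least $0.49\cdot 2^n/n$ representations. If a coset is acceptable then we gain a further logarithm, in essentially the same range of densities.

\begin{theorem}\label{thm.coset}
Let $A \subset G$ have density at least $1/2-\epsilon$, where $\sqrt{2\pi n}\,\epsilon \leq 1-\eta$ and $\eta \geq Cn^{-1/2}\log n$. Then for $\delta=c\eta^2n^{-1}\log n$ the set $D_\delta(A)$ contains a coset of a subspace of co-dimension $1$.
\end{theorem}

The order $n^{-1}\log n$ is best possible (Proposition \ref{prop.tribes}). For subspaces we have the following examples, which combine Ruzsa's niveau sets \cite{Ruz} with coordinate hyperplanes.

\begin{theorem}\label{thm.construction}
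Let $d$ be a positive integer such that either
\begin{enumerate}
\item $d \leq (1-Cn^{-1}\log n)(\sqrt{2\pi n}\,\epsilon+2n\delta)$, or
\item $\delta>0$ and $d \leq \epsilon^2n/(2\log \delta^{-1})$.
\end{enumerate}
Then there is a set $A \subset G$ of density at least $1/2-\epsilon$ such that $D_\delta(A)$ contains no subspace of co-dimension at most $d$.
\end{theorem}

The case $d=1$ shows that Theorem \ref{thm.hyperplane} is asymptotically sharp for every ratio of $\epsilon$ to $\delta$. Our second main result applies beyond that boundary.

\begin{theorem}\label{thm.general}
For every $\eta \in (0,1]$ there is a constant $C_\eta$ such that if $A \subset G$ has density at least $1/2-\epsilon$, then $D_\delta(A)$ contains a subspace of co-dimension at most
\begin{equation*}
1+(2+\eta)\delta n+C_\eta(\epsilon+\delta)^2n.
\end{equation*}
\end{theorem}

Let $\Delta(n,\epsilon,\delta)$ be the least $d$ such that $D_\delta(A)$ contains a subspace of co-dimension at most $d$ for every $A$ of density at least $1/2-\epsilon$. Taking $A$ to be a hyperplane shows that $\Delta \geq 1$, and the last two theorems give the following at once.

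\begin{corollary}
If $\epsilon^2 \leq \delta$ then $\Delta(n,\epsilon,\delta)=\Theta(1+\delta n)$. Moreover, suppose that $n \to \infty$ with $\epsilon^2=o(\delta)$ and $\delta=o(1)$.
\begin{enumerate}
\item If $\delta n \to \infty$ then $\Delta(n,\epsilon,\delta)=(2+o(1))\delta n$.
\item If $\delta n \to D$, where $2D$ is not an integer, then eventually $\Delta(n,\epsilon,\delta)=\lceil 2D\rceil$.
\end{enumerate}
\end{corollary}

For $0<\delta<\epsilon^2$ our bounds differ by a factor $O(\log \delta^{-1})$. At the endpoint $\delta=0$, Theorem \ref{thm.general} gives co-dimension $O(1+\epsilon^2n)$, which is bounded when $\epsilon=O(n^{-1/2})$, as asked in \cite[Question 5.1]{San}. We do not obtain a matching lower bound there.

We write $\wh{G}$ for the group of characters $\gamma:G \to \{-1,1\}$ and put $\wh{f}(\gamma):=\E_{x \in G}f(x)\gamma(x)$. Norms and inner products are taken with respect to uniform probability measures, and $|x|$ is the number of ones in a vector $x$.

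Theorems \ref{thm.hyperplane} and \ref{thm.coset} are proved in \S2, Theorem \ref{thm.construction} in \S3 and Theorem \ref{thm.general} in \S4. The last section describes what is left open.

\section{Proof of Theorems \ref{thm.hyperplane} and \ref{thm.coset}}

The co-dimension $1$ result in \cite{San} rests on Pl{\"u}nnecke's inequality and concentration of measure, applied to sums which are missing altogether. In that setting sharp results on the expansion of sets are also available; see Kleitman \cite{Kle} and Even-Zohar \cite{EZ}. We have to deal with sums which are merely rare, and we record the information they give as follows.

\begin{lemma}\label{lem.f}
Let $\P_G(A) \geq 1/2-\epsilon$, let $S:=G \setminus D_\delta(A)$ and let $s_0 \in S$. Then $f:=1_A-1_{A+s_0}$ satisfies $f(x+s_0)=-f(x)$ and $\P_G(f=0) \leq 2(\epsilon+\delta)$, and
\begin{equation*}
\P_G(\{x: f(x)f(x+s_0+s)=-1\}) \leq 2\delta \text{ for all } s \in S.
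\end{equation*}
\end{lemma}

\begin{proof}
The first assertion is clear, and $\P_G(f \neq 0)=2\P_G(A)-2r_A(s_0)$ gives the second. If $f(x)=1$ and $f(x+s_0+s)=-1$ then $x$ and $x+s$ both lie in $A$, an event of probability at most $\delta$. The case with the signs exchanged is a translate of this one.
\end{proof}

We therefore need an isoperimetric inequality for two sets which are separated partly by vertices (the zeros of $f$) and partly by edges. Inequalities of this shape were proposed by Kahn and Park \cite{KP}; see also \cite{DIR}. We need the best constants in both terms, and obtain them from Ledoux's semigroup argument \cite{Led}.

Let $Q_m:=\F_2^m$, with standard basis $e_1,\dots,e_m$. For $g:Q_m \to \mathbb{R}$ and $u>0$ put
\begin{equation*}
\partial_ig(z):=\tfrac12(g(z)-g(z+e_i)) \quad\text{and}\quad P_ug(z):=\E\, g(z+\xi),
\end{equation*}
where the coordinates $\xi_i \in \{0,1\}$ are independent with mean $q:=(1-e^{-u})/2$. The character indexed by $I \subset \{1,\dots,m\}$ is multiplied by $1_I(i)$ under $\partial_i$, and by $e^{-u|I|}$ under $P_u$.

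We use two standard results. One is Bonami's hypercontractive inequality \cite{Bon},
\begin{equation}\label{eqn.bonami}
\|P_{u/2}g\|_2 \leq \|g\|_{1+e^{-u}}.
\end{equation}
The other is the mean central limit theorem.

\begin{theorem}[\cite{Gol}]
Let $X_1,\dots,X_m$ be independent random variables with mean zero and $v:=\sum_i\E X_i^2>0$. Then the $L^1(\mathbb{R})$-distance between the distribution function of $v^{-1/2}\sum_iX_i$ and that of a standard Gaussian is at most $v^{-3/2}\sum_i\E|X_i|^3$.
\end{theorem}

Since the absolute value is $1$-Lipschitz, it follows that
\begin{equation}\label{eqn.clt}
\E\Big|\sum_iX_i\Big| \leq \sqrt{2v/\pi}+1 \quad\text{if } |X_i| \leq 1 \text{ for all } i.
\end{equation}

\begin{lemma}\label{lem.gradient}
For every $g:Q_m \to [-1,1]$ and $z \in Q_m$ we have $|\partial_iP_ug(z)| \leq e^{-u}$ and
\begin{equation*}
\int_0^\infty\sum_{i=1}^m|\partial_iP_ug(z)|\,du \leq \sqrt{\pi m/2}+O(\log 2m).
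\end{equation*}
\end{lemma}

\begin{proof}
Write $\rho:=e^{-u}$, so that $q(1-q)=(1-\rho^2)/4$. We use the identity
\begin{equation*}
\partial_iP_ug(z)=\frac{2\rho}{1-\rho^2}\,\E\,(q-\xi_i)g(z+\xi),
\end{equation*}
which appears in \cite{IHV}. It may be checked on characters, using $\E(q-\xi_i)=0$ and $\E(q-\xi_i)(-1)^{\xi_i}=2q(1-q)$. Since $\E|q-\xi_i|=2q(1-q)$, the first bound follows.

Now choose signs $\omega_i$ with $\omega_i\partial_iP_ug(z) \geq 0$, and put $X_i:=\omega_i(q-\xi_i)$ and $v:=m(1-\rho^2)/4$. By (\ref{eqn.clt}) and the trivial estimate $\E|\sum_iX_i| \leq 2v$,
\begin{align*}
\sum_i|\partial_iP_ug(z)| &\leq \frac{2\rho}{1-\rho^2}\Big(\sqrt{2v/\pi}+\min\{2v,1\}\Big)\\
&=\sqrt{\frac{2m}{\pi}}\frac{\rho}{\sqrt{1-\rho^2}}+\rho\min\Big\{m,\frac{2}{1-\rho^2}\Big\}.
\end{align*}
Integrate against $d\rho/\rho$ over $(0,1)$. The first term gives $\sqrt{2m/\pi}\cdot\pi/2$ and the second gives $O(\log 2m)$.
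\end{proof}

Put $K_m:=\sqrt{\pi m/2}+C_0\log 2m$, with $C_0$ an absolute constant so large that the integral in Lemma \ref{lem.gradient} is at most $K_m-1$.

\begin{proposition}\label{prop.iso}
Let $g:Q_m \to \{-1,0,1\}$ have mean zero. Let $w$ be the density of $W:=\{z:g(z)=0\}$, and $\beta_i$ that of $B_i:=\{z: g(z)g(z+e_i)=-1\}$. Then
\begin{equation}\label{eqn.iso1}
1 \leq K_mw+\sum_{i=1}^m\beta_i.
\end{equation}
If $\beta_i \leq \beta$ for all $i$, where $0<\beta \leq 1/2$, then also
\begin{equation}\label{eqn.iso2}
1 \leq K_mw+O\Big(\sqrt{m\beta/\log\beta^{-1}}\Big).
\end{equation}
\end{proposition}

\begin{proof}
As $g$ has mean zero, Parseval's theorem gives
\begin{equation*}
1-w=\|g\|_2^2=\int_0^\infty\mathcal{E}(u)\,du, \quad\text{where}\quad \mathcal{E}(u):=\sum_i\langle\partial_ig,\partial_iP_ug\rangle=\sum_I|I|e^{-u|I|}\wh{g}(I)^2.
\end{equation*}
We have $|\partial_ig(z)| \leq 1_{B_i}(z)+\frac12 1_W(z)+\frac12 1_W(z+e_i)$. For any $h$ the function $|\partial_ih|$ is invariant under translation by $e_i$, and so
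\begin{equation}\label{eqn.split}
\langle\partial_ig,\partial_ih\rangle \leq \langle 1_{B_i}+1_W,|\partial_ih|\rangle.
\end{equation}
Taking $h=P_ug$ and applying the second bound of Lemma \ref{lem.gradient} at each point of $W$, we get
\begin{equation*}
1 \leq K_mw+\int_0^\infty J(u)\,du, \quad\text{where}\quad J(u):=\sum_i\langle 1_{B_i},|\partial_iP_ug|\rangle.
\end{equation*}
The first bound of that lemma gives $J(u) \leq e^{-u}\sum_i\beta_i$, which proves (\ref{eqn.iso1}).

For (\ref{eqn.iso2}) we use hypercontractivity in the manner of Kahn, Kalai and Linial \cite{KKL}. Note that $|\partial_iP_ug| \leq P_{u/2}|\partial_iP_{u/2}g|$ and $\sum_i\|\partial_iP_{u/2}g\|_2^2=\mathcal{E}(u)$. By the Cauchy--Schwarz inequality and (\ref{eqn.bonami}),
\begin{equation*}
J(u)^2 \leq \mathcal{E}(u)\sum_i\|P_{u/2}1_{B_i}\|_2^2 \leq m\beta^{1+\tanh(u/2)}\mathcal{E}(u).
\end{equation*}
Here $\tanh(u/2) \geq \min\{u,1\}/3$. Since $\int_0^\infty\mathcal{E} \leq 1$, another use of Cauchy--Schwarz gives
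\begin{equation*}
\int_0^1J(u)\,du \leq \Big(m\beta\int_0^1\beta^{u/3}du\Big)^{1/2} \leq \Big(\frac{3m\beta}{\log\beta^{-1}}\Big)^{1/2}.
\end{equation*}
For $u \geq 1$ we have $\mathcal{E}(u) \leq e^{-u}$, so $\int_1^\infty J \leq 2\beta^{1/6}\sqrt{m\beta}$. As $\beta^{1/6}=O((\log\beta^{-1})^{-1/2})$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.hyperplane}]
Suppose that $S:=G \setminus D_\delta(A)$ meets every subspace of co-dimension $1$. Then no linear form equals $1$ on all of $S$, so $(0_G,1)$ is in the span of $S \times \{1\}$ in $G \times \F_2$. Writing it as a sum of linearly independent vectors from this set, we find $s_0,\dots,s_m \in S$ with sum $0_G$, where $m \leq n$ is even. Also $m>0$, because $0_G \notin S$.

Put $t_i:=s_0+s_i$, so that $t_1+\dots+t_m=s_0$. With $f$ as in Lemma \ref{lem.f} and $x \in G$, define
\begin{equation*}
g_x(z):=f(x+z_1t_1+\dots+z_mt_m) \text{ for } z \in Q_m.
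\end{equation*}
Adding $(1,\dots,1)$ to $z$ changes the sign of $g_x$, so $g_x$ has mean zero. Apply (\ref{eqn.iso1}) to $g_x$ and average over $x$. By Lemma \ref{lem.f},
\begin{equation*}
1 \leq 2K_n(\epsilon+\delta)+2n\delta=\sqrt{2\pi n}\,\epsilon+2n\delta+O(n^{-1/2}\log n),
\end{equation*}
where we used that $\epsilon \leq n^{-1/2}$ and $\delta \leq n^{-1}$. For large $C$ this contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.coset}]
If the conclusion fails then $S:=G \setminus D_\delta(A)$ lies in no affine hyperplane. Hence there are $s_0,\dots,s_n \in S$ such that $s_0+s_1,\dots,s_0+s_n$ is a basis. Use it to identify $G$ with $Q_n$, and apply (\ref{eqn.iso2}) to the function $f$ of Lemma \ref{lem.f} with $\beta:=2\delta$. If $c$ is small then $\beta \leq \min\{1/2,n^{-1/2}\}$, and so
\begin{equation*}
1 \leq 2K_n(\epsilon+\delta)+O(\sqrt{c}\,\eta) \leq 1-\eta+O(n^{-1/2}\log n)+O(\sqrt{c}\,\eta).
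\end{equation*}
This is impossible when $c$ is small and $C$ is large.
\end{proof}

\section{Proof of Theorem \ref{thm.construction}}

As in \cite[Theorem 9.4]{Gre}, we use the fact that a subspace of $\F_2^m$ of co-dimension at most $d$ contains a vector with at most $d$ zeros. (A subspace of dimension $k$ projects onto some set of $k$ coordinates.) So it is enough to make all such vectors unpopular. For the first part we set aside a few coordinates as an address, which decides whether the remaining ones carry a niveau set or a hyperplane.

\begin{proof}[Proof of Theorem \ref{thm.construction}]
Assume (1). Choose $m$ with $m-d$ odd and $2\log_2n \leq n-m \leq 2\log_2n+2$, and put $Y:=2^{n-m} \geq n^2$. If $C$ is large then (1) implies that $m \geq 1$ and
\begin{equation}\label{eqn.room}
d(1+1/n) \leq \sqrt{2\pi m}\,\epsilon+2m\delta.
\end{equation}
Consider the following subsets of $\F_2^m$:
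\begin{equation*}
B:=\{x:|x|<(m-d)/2\} \quad\text{and}\quad H_i:=\{x:x_i=0\} \text{ for } 1 \leq i \leq m.
\end{equation*}
The interval $[(m-d)/2,(m+d)/2]$ contains exactly $d$ integers, and each value of $|x|$ has probability at most $\sqrt{2/(\pi m)}$. By symmetry, $B$ has density at least $1/2-d/\sqrt{2\pi m}$.

Let $j:=\lfloor 2\delta Y/d\rfloor$. To $\min\{Y,jm\}$ of the points $y \in \F_2^{n-m}$ assign a set $A_y \in \{H_1,\dots,H_m\}$, using each $H_i$ at most $j$ times. For all other $y$ put $A_y:=B$, and let
\begin{equation*}
A:=\{(x,y) \in \F_2^m \times \F_2^{n-m}: x \in A_y\}.
\end{equation*}
By (\ref{eqn.room}),
\begin{equation*}
(1-jm/Y)d \leq d-2m\delta+dm/Y \leq \sqrt{2\pi m}\,\epsilon,
\end{equation*}
so $A$ has density at least $1/2-\epsilon$.

Suppose that $s \in \F_2^m$ has at most $d$ zeros. Then $B \cap (s+B)$ is empty, while $H_i \cap (s+H_i)$ has density $1/2$ if $s_i=0$ and is empty otherwise. Thus $r_A((s,0)) \leq dj/(2Y) \leq \delta$. A subspace of $G$ of co-dimension at most $d$ meets $\F_2^m \times \{0\}$ in a subspace of relative co-dimension at most $d$, and so contains such a point $(s,0)$.

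Now assume (2), which forces $\epsilon\sqrt{n} \geq 1$. Put $t:=\epsilon\sqrt{n}/2$ and $A:=\{x \in G:|x| \leq n/2-t\}$. As above,
\begin{equation*}
\P_G(A) \geq \frac12-\frac{2t+1}{\sqrt{2\pi n}} \geq \frac12-\epsilon.
\end{equation*}
Suppose that $s$ has $k \leq d$ zeros, and let $N(x)$ be the number of ones of $x$ in those $k$ positions. Then $|x|+|x+s|=n-k+2N(x)$, so $x,x+s \in A$ implies $N(x) \leq k/2-t$. By Hoeffding's inequality $r_A(s) \leq \exp(-2t^2/d) \leq \delta$, as required.
\end{proof}

A variant of the tribes function of Ben-Or and Linial \cite{BL} shows that the order of $\delta$ in Theorem \ref{thm.coset} cannot be increased.

\begin{proposition}\label{prop.tribes}
There is a set $A \subset G$ of density $1/2$ such that, for $\delta=Cn^{-1}\log n$, the set $D_\delta(A)$ contains no coset of a subspace of co-dimension $1$.
\end{proposition}

\begin{proof}
Put $b:=\lceil\log_2n\rceil$ and $m:=\lfloor n/(b+1)\rfloor$. Divide the first $m(b+1)$ coordinates of $x$ into blocks $(z_j,y_j) \in \F_2 \times \F_2^b$, and fix a total order on $\F_2^b$. Let $j(x)$ be the least $j$ for which $y_j$ is maximal, and let $A:=\{x:z_{j(x)}=0\}$. For each $j$,
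\begin{equation*}
\P_G(j(x)=j) \leq 2^{-b}\sum_{k=1}^{2^b}(k2^{-b})^{m-1} \leq m^{-1}+2^{-b}=O(n^{-1}\log n).
\end{equation*}
Let $s_0$ have ones exactly in the positions $z_1,\dots,z_m$. Then $A+s_0$ is the complement of $A$, so $r_A(s_0)=0$ and $r_A(s_0+e_i)=\P_G(x \in A,\ x+e_i \notin A)$. This event can only occur if the $i$th coordinate lies in block $j(x)$ or block $j(x+e_i)$, so it has probability $O(n^{-1}\log n)$. Finally, $s_0+\{0_G,e_1,\dots,e_n\}$ meets every affine hyperplane.
\end{proof}

\section{Proof of Theorem \ref{thm.general}}

The theorem follows from two propositions. In both, $\kappa \in (0,1/10]$ is a parameter. The first provides a random character which is unlikely to equal $1$ at any given unpopular element.

\begin{proposition}\label{prop.measure}
Let $\P_G(A) \geq 1/2-\epsilon$ and $S:=G \setminus D_\delta(A)$, and put
\begin{equation*}
\theta:=2(1+4\kappa)\delta+8\kappa^{-3}(\epsilon+\delta)^2.
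\end{equation*}
Then there is a probability measure $\sigma$ on $\wh{G}$ such that
\begin{equation}\label{eqn.sigma}
\sigma(\{\gamma:\gamma(s)=1\}) \leq \theta \text{ for all } s \in S.
\end{equation}
\end{proposition}

Sampling characters from $\sigma$ and taking a union bound over $S$ would give co-dimension $O(1+n/\log\theta^{-1})$, which is the shape of the bound in Theorem \ref{thm.sanders}. The second proposition does much better.

\begin{proposition}\label{prop.round}
Let $S \subset G$ be any set and let $\sigma$ be a probability measure on $\wh{G}$ satisfying (\ref{eqn.sigma}) for some $\theta \leq \kappa(4e)^{-1/\kappa}$. Then $S$ is disjoint from a subspace of co-dimension at most $1+(1+4\kappa)\theta n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.general}]
Take $\kappa:=\eta/20$, so that $2(1+4\kappa)^2 \leq 2+\eta$, and let $\theta$ be as in Proposition \ref{prop.measure}. If $\theta \leq \kappa(4e)^{-1/\kappa}$ then the two propositions give the result. Otherwise $\epsilon+\delta$ is bounded below in terms of $\eta$. For large $C_\eta$ the claimed bound then exceeds $n$, and the subspace $\{0_G\}$ will do.
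\end{proof}

The proof of the first proposition adapts that of Buser's inequality for abelian Cayley graphs, due to Klartag, Kozma, Ralli and Tetali \cite{KKRT}. As in \S2, we treat the zeros of $f$ separately from its changes of sign.

\begin{proof}[Proof of Proposition \ref{prop.measure}]
We may assume that $S$ is non-empty. By the minimax theorem it suffices to show that
\begin{equation*}
\theta':=\min_{\gamma \in \wh{G}}\mu(\{s:\gamma(s)=1\}) \leq \theta
\end{equation*}
for every probability measure $\mu$ on $S$. Suppose that $\theta'>\theta$. Take $s_0$ and $f$ as in Lemma \ref{lem.f} and put $w:=\P_G(f=0)$. Then $1 \geq \theta'>2\kappa^{-3}w^2$, and in particular $w \leq \kappa$.

For $g:G \to \mathbb{R}$ define
\begin{equation*}
\nabla_sg(x):=\tfrac12(g(x)-g(x+s_0+s)),\quad Lg:=\sum_s\mu(s)\nabla_sg,\quad \Gamma(g):=\sum_s\mu(s)(\nabla_sg)^2.
\end{equation*}
Each $\nabla_s$ is an orthogonal projection. The operator $T_u:=e^{-uL}$ is convolution with a probability measure, namely the law of a continuous-time random walk. Since $2gLg-L(g^2)=2\Gamma(g)$, differentiating $T_r((T_{v-r}f)^2)$ with respect to $r$ gives, pointwise,
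\begin{equation}\label{eqn.reverse}
1 \geq T_v(f^2)-(T_vf)^2=2\int_0^vT_r\Gamma(T_{v-r}f)\,dr \geq 2v\,\Gamma(T_vf).
\end{equation}
The last step is Cauchy--Schwarz, using that $T_r$ commutes with each $\nabla_s$.

Now apply the argument for (\ref{eqn.split}) in each direction $s_0+s$. Using Lemma \ref{lem.f}, the bound $|\nabla_sT_vf| \leq 1$, Cauchy--Schwarz and (\ref{eqn.reverse}), we obtain
\begin{equation*}
\langle f,LT_vf\rangle=\sum_s\mu(s)\langle\nabla_sf,\nabla_sT_vf\rangle \leq 2\delta+w\|\Gamma(T_vf)\|_\infty^{1/2} \leq 2\delta+\frac{w}{\sqrt{2v}}.
\end{equation*}
Integrating over $0<v<u$ gives $\langle f,f-T_uf\rangle \leq 2\delta u+w\sqrt{2u}$.

On the other hand, $\wh{f}$ is supported on characters with $\gamma(s_0)=-1$. Such a character is an eigenfunction of $L$ with eigenvalue $\mu(\{s:\gamma(s)=1\}) \geq \theta'$. Hence
\begin{equation*}
(1-e^{-u\theta'})(1-w) \leq 2\delta u+w\sqrt{2u}.
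\end{equation*}
Put $u:=\kappa/\theta'$ and divide by $\kappa$. We find that
\begin{equation*}
1-\frac{3\kappa}{2} \leq \Big(1-\frac{\kappa}{2}\Big)(1-w) \leq \frac{2\delta}{\theta'}+w\sqrt{\frac{2}{\kappa\theta'}} \leq \frac{1}{1+4\kappa}+\kappa,
\end{equation*}
which is false for $0<\kappa \leq 1/10$.
\end{proof}

For the second proposition we restrict $\sigma$ so that the elements of $S$ fall into few classes, and take the union bound over classes. The count is Karger's contraction argument \cite{KS}, in the form for linear codes given by Khanna, Putterman and Sudan \cite{KPS}. Its exponent matches the cost of the sampling, which is why no constant is lost.

\begin{proof}[Proof of Proposition \ref{prop.round}]
Let $E$ be the $(n+1)$-dimensional space of affine maps $G \to \F_2$. Identify $\gamma \in \wh{G}$ with the element $\ell_\gamma \in E$ which equals $1$ exactly where $\gamma=1$, and so regard $\sigma$ as a measure on $E$. Evaluation at $s \in S$ is a linear functional on $E$, and by (\ref{eqn.sigma}) it is non-zero on a set of measure at most $\theta$.

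Put $\lambda:=(1-\kappa)/(n+1)$ and choose a subspace $U \leq E$ maximizing $\sigma(U)-\lambda\dim U$. Write $k:=\dim U$. Comparing $U$ with $E$, and with its own subspaces, gives
\begin{equation}\label{eqn.spread}
\sigma(U) \geq \kappa+\lambda k \quad\text{and}\quad \sigma(U \setminus U') \geq \lambda(k-\dim U') \text{ for all } U' \leq U.
\end{equation}
Let $\Phi$ be the set of functionals on $U$ given by evaluation at points of $S$. Put $a:=\theta/\lambda$ and $N:=\sigma(U)/\lambda$, so that
\begin{equation}\label{eqn.ratio}
N \geq k \quad\text{and}\quad a/N \leq \theta/\kappa \leq (4e)^{-1/\kappa}.
\end{equation}

If $a<1$ then $\Phi$ has no non-zero element, as its kernel would violate (\ref{eqn.spread}). Since $\sigma(U)>0$, there is some $\ell_\gamma \in U$. Then $\gamma=-1$ on $S$, and the kernel of $\gamma$ is the required subspace.

Assume from now on that $a \geq 1$. We claim that
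\begin{equation}\label{eqn.count}
|\Phi| \leq (4eN/a)^a.
\end{equation}
Let $b:=\lfloor a\rfloor+1$. Start with $U'=\{0\}$ and, while $U'$ has co-dimension greater than $b$ in $U$, enlarge it by an element drawn from $\sigma$ conditioned on $U \setminus U'$. By (\ref{eqn.spread}), when the co-dimension is $j$ a given $\phi \in \Phi$ is non-zero on the new element with probability at most $a/j$. So $\phi$ vanishes on the final subspace with probability at least $\prod_{b<j \leq k}(1-a/j)$. At most $2^b \leq 4^a$ functionals vanish on that subspace, whence
\begin{equation*}
|\Phi| \leq 4^a\prod_{b<j \leq k}\frac{j}{j-a}.
\end{equation*}
The logarithm of the product is at most
\begin{equation*}
\int_a^N\log\frac{x}{x-a}\,dx=a\log\frac{N}{a}+(N-a)\log\frac{N}{N-a} \leq a\log\frac{eN}{a},
\end{equation*}
and (\ref{eqn.count}) follows.

Put $d:=\lfloor(1+\kappa)a\rfloor+1$, and draw $\ell_{\gamma_1},\dots,\ell_{\gamma_d}$ independently from $\sigma$ conditioned on $U$. A given $\phi \in \Phi$ equals $1$ on all of them with probability at most $(\theta/\sigma(U))^d=(a/N)^d$. By (\ref{eqn.count}) and (\ref{eqn.ratio}), the expected number of such $\phi$ is at most
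\begin{equation*}
(4e)^a(a/N)^{d-a}<1,
\end{equation*}
since $d-a>\kappa a$. So for some choice no $s \in S$ has $\gamma_1(s)=\dots=\gamma_d(s)=1$, that is, $S$ is disjoint from $\{\gamma_1,\dots,\gamma_d\}^\perp$.

Finally, $a \geq 1$ implies $n+1 \geq (1-\kappa)/\theta \geq 2/\kappa$, and hence $n+1 \leq (1+\kappa)n$. Therefore
\begin{equation*}
d \leq 1+\frac{(1+\kappa)^2}{1-\kappa}\,\theta n \leq 1+(1+4\kappa)\theta n. \qedhere
\end{equation*}
\end{proof}

\section{Concluding remarks}

When $\epsilon=O(n^{-1/2})$ and $\delta=O(n^{-1})$ the co-dimension is bounded, and our results suggest an exact formula for it.

\begin{question}
Fix $K,D \geq 0$ such that $\sqrt{2\pi}K+2D$ is not an integer. Is it true that $\Delta(n,K/\sqrt{n},D/n)=\lceil\sqrt{2\pi}K+2D\rceil$ for all large $n$?
\end{question}

Theorem \ref{thm.construction} always gives the lower bound. We have proved the upper bound when the right hand side is $1$ and when $K=0$, but not in general.

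Nor have we settled the problem for $\delta=0$, where the bounds proved here are $\Omega(\epsilon\sqrt{n})$ and $O(1+\epsilon^2n)$, and where the discussion in \cite{Gre} suggests that the former is closer to the truth. The second part of Theorem \ref{thm.construction} limits what our method can do. An argument which also yields popularity $\delta$ cannot give co-dimension below $\epsilon^2n/(2\log\delta^{-1})$. So when $\epsilon\sqrt{n}$ is large, a proof of the bound $O(\epsilon\sqrt{n})$ must allow the subspace to contain sums $x$ with $r_A(x) \leq \exp(-\Omega(\epsilon\sqrt{n}))$.

\end{document}
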